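\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{cor1}{Corollary 1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title[The Upper Critical Field of the Lawrence-Doniach Model]{The Upper Critical Field and the Dimensional Crossover in the Lawrence-Doniach Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lawrence-Doniach energy, layered superconductor, upper critical field, dimensional crossover}
\subjclass[2020]{35Q56, 35P15, 82D55}

\begin{abstract}
We study the loss of superconductivity in the Lawrence-Doniach model for a finite stack of layers with spacing $s$, Josephson constant $\lambda$ and Ginzburg-Landau parameter $1/\ep$, in a uniform applied field of any direction and strength. For small $\ep$ and $s$, with no relation between them, we show that superconducting solutions exist exactly when the normal state is linearly unstable, and we identify the phase boundary by means of a model operator on a stack of half-planes. For fields tangent to the layers we prove, for all values of the parameters, that an upper critical field exists if and only if $\lambda s<\ep$, and for thin spacing we find its rate of divergence. Finally, we show that the bulk critical field of the nonlinear model is the one predicted by Klemm, Luther and Beasley, which becomes infinite at the larger spacing $\lambda s=\sqrt2\,\ep$.
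\end{abstract}
\maketitle

\section{Introduction}

A layered superconductor consists of parallel superconducting planes that interact through Josephson tunneling and through the magnetic field of their currents. The Lawrence-Doniach model describes it by one order parameter on each plane and one magnetic potential in space. (See \cite{CDG}.) A basic quantity in this model is the upper critical field, above which the sample is normal. Its dependence on the direction of the field is a standard way to tell a layered material from a merely anisotropic one.

For the Ginzburg-Landau model the upper critical field is well understood. Giorgi and Phillips \cite{GP} proved that it is finite. Its asymptotic value for large Ginzburg-Landau parameter was found in \cite{LP} and \cite{HM}, and in \cite{Pan} for samples with edges. Fournais and Helffer proved that for smooth samples it is then determined exactly by the linearized problem. (See \cite{FH1}--\cite{FH3}.) The smaller field at which superconductivity leaves the bulk was identified in \cite{SS} and \cite{FK}.

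For the Lawrence-Doniach model, most of the literature concerns weaker fields or weak coupling. (See \cite{ABB}--\cite{ABS2}, \cite{BP}, \cite{CP} and \cite{Pe}.) In particular, Bauman and Peng \cite{BP} found the minimum energy in perpendicular fields of strength $|\ln\ep|\ll h\ll\ep^{-2}$. For stronger fields the main result is due to Bauman and Ko \cite{BK}: an upper critical field exists in every direction that is not tangent to the layers, and in the perpendicular direction it is at most $C\ep^{-2}$. To our knowledge its value has not been determined in any direction. In the tangential direction even its existence has been open, apart from the limiting regimes of \cite{ABB} and \cite{ABS1} in which superconductivity persists. This is the direction in which the layering matters most. Klemm, Luther and Beasley \cite{KLB} linearized the equations in an infinite stack and predicted that the tangential critical field becomes infinite when the coherence length across the layers drops to $s/\sqrt2$. The phenomenon is known as the dimensional crossover.

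In this paper we determine the critical fields of the full nonlinear model in a finite sample, with the self-generated field included, and we prove the crossover.

Let $\Omega\subset\R^2$ be a smooth bounded simply connected domain and let $L,\lambda>0$ be fixed. The sample is $D=\Omega\times[0,L]$, with layers $\Omega\times\{ns\}$ for $n=0,\dots,N$, where $N\ge1$ and $s=L/N$. A hat denotes the first two components of a vector. The applied field $H\in\R^3$ is the curl of
\[
F(x)=\bigl(-\tfrac12H_3x_2,\ \tfrac12H_3x_1,\ H_1x_2-H_2x_1\bigr).
\]
For $u=(u_0,\dots,u_N)\in[H^1(\Omega;\mathbb C)]^{N+1}$ and a potential $A$ with traces $\hat A_n=\hat A(\cdot,ns)$, set $\|u\|_p^p=s\sum_n\int_\Omega|u_n|^p$ and
\[
Q_A(u)=s\sum_{n=0}^N\int_\Omega|(\hat\nabla-i\hat A_n)u_n|^2
+s\sum_{n=0}^{N-1}\int_\Omega\frac{\bigl|u_{n+1}-u_ne^{i\int_{ns}^{(n+1)s}A^3dx_3}\bigr|^2}{\lambda^2s^2}.
\]
We write $A=F+a$ and use the Coulomb gauge of \cite{BK}, so that $a\in L^6(\R^3;\R^3)$, $\nabla a\in L^2$, $\nabla\cdot a=0$ and $\|\nabla a\|_2=\|\nabla\times a\|_2$. The Lawrence-Doniach energy is
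\begin{equation}\label{G}
\G(u,a)=Q_{F+a}(u)-\frac1{\ep^2}\|u\|_2^2+\frac1{2\ep^2}\|u\|_4^4+\int_{\R^3}|\nabla\times a|^2dx .
\end{equation}
Up to an additive constant this is twice the energy in \cite{BP}. Minimizers exist. (See \cite{CDG} and \cite{BK}.) By a \emph{solution} we mean a critical point of $\G$, that is, a weak solution of the Lawrence-Doniach system. The \emph{normal state} is the solution $(0,0)$, and it has energy zero. For a unit vector $e$ we define
\begin{align*}
h^-(e)&=\inf\{h\ge0:\text{the normal state is a minimizer for }H=he\},\\
h^+(e)&=\sup\{h\ge0:\text{there is a solution with }u\not\equiv0\text{ for }H=he\}.
\end{align*}
Then $h^-\le h^+$, and the usual definitions of the upper critical field lie between these two. The normal state is linearly stable when $\mu(H)\ge\ep^{-2}$, where
\[
\mu(H)=\inf_{u\not\equiv0}Q_F(u)/\|u\|_2^2 .
\]

Our results are expressed in terms of the reduced spacing and the reduced field
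\[
\tau=\frac{\lambda s}{\ep},\qquad b=\ep^2\Bigl(\frac{\hat H}{\lambda},H_3\Bigr).
\]
Thus $\tau$ is the ratio of $s$ to the coherence length $\ep/\lambda$ across the layers. For an open set $U\subset\R^2$ and an interval $I\subset\Z$, let $\sigma(U,I)$ be the infimum of
\begin{equation}\label{q}
q(v)=\sum_{n\in I}\int_U\bigl|(\nabla-\tfrac i2b_3y^\perp)v_n\bigr|^2dy
+\frac1{\tau^2}\sum_{n,n+1\in I}\int_U\bigl|v_{n+1}-v_ne^{i\tau(b_1y_2-b_2y_1)}\bigr|^2dy
\end{equation}
subject to $\|v\|^2:=\sum_{n\in I}\int_U|v_n|^2=1$, with no boundary condition. Here $y^\perp=(-y_2,y_1)$. With $\Pi_\nu=\{y\cdot\nu<0\}$ and $\N_0=\{0,1,\dots\}$, the \emph{edge energy} and the \emph{bulk energy} are
\begin{align}
\E(b,\tau)&=\inf_{|\nu|=1}\sigma(\Pi_\nu,\N_0),\notag\\
\Lambda(b,\tau)&=\inf\operatorname{spec}\Bigl(-\frac{d^2}{dt^2}+b_3^2t^2+\frac2{\tau^2}\bigl(1-\cos(\tau|\hat b|t)\bigr)\Bigr)\quad\text{in }L^2(\R).\label{Lam}
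\end{align}
Neither depends on the sample. Our first result gives the phase diagram.

\begin{thm1}
There are constants $c,C>0$, depending only on $\Omega$, $L$ and $\lambda$, such that the following hold for all $\ep,s\le c$ and all $H\in\R^3$.

\textup{(a)} If $\mu(H)\ge\ep^{-2}$, the normal state is the only solution. If $\mu(H)<\ep^{-2}$, it is not a minimizer.

\textup{(b)} $\bigl|\min\{\ep^2\mu(H),2\}-\min\{\E(b,\tau),2\}\bigr|\le C\ep^{1/6}$.

In particular, all solutions are normal if $\E(b,\tau)\ge1+C\ep^{1/6}$, and all minimizers are superconducting if $\E(b,\tau)<1-C\ep^{1/6}$.
\end{thm1}
\noindent(See Proposition 3.1 and Theorems 5.1 and 6.1.)

The estimate is uniform in $\tau\in(0,\infty)$ and in $b\in\R^3$, so it covers both sides of the crossover. If $b_3\ne0$ or $\tau<1$, the parabola $r\mapsto(r^{1/2}\hat b,rb_3)$ through $b\neq 0$ meets the phase boundary $\{\E=1\}$ exactly once. (See Lemma 6.2.) We do not prove the same for oblique rays. Along such a ray, Theorem 1 relates $h^-$ and $h^+$ to the first and the last crossing.

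The second result settles the tangential case. Its first two parts need no smallness of any parameter.

\begin{thm2}
Let $e$ be tangent to the layers and let $H=he$.

\textup{(a)} If $\tau<1$, then $h^+(e)<\infty$. If $\tau\ge1$, then $h^-(e)=\infty$.

\textup{(b)} Every minimizer satisfies $\sum_n\int_\Omega(|u_n|^2-\rho_n)^2\le C/h$ with $C$ independent of $h$, where
\[
\rho_0=\rho_N=(1-\tau^{-2})_+,\qquad \rho_n=(1-2\tau^{-2})_+\quad\text{for }0<n<N .
\]

\textup{(c)} Suppose that $\partial\Omega$ is tangent to $e$ only on a set of length zero. Fix $s$ sufficiently small, depending only on $\Omega,L,\lambda$, and let $\ep$ decrease to $\lambda s$. Then
\[
h^\pm(e)=\frac{1+o(1)}{\lambda s^2\sqrt{1-\tau^2}} .
\]
\end{thm2}
\noindent(See Section 7 for the proof.)

Thus a finite stack loses its upper critical field at $\tau=1$, before the value $\tau=\sqrt2$ found in \cite{KLB}. The reason is that each outer layer has only one neighbor. For $1<\tau\le\sqrt2$ these two layers are the only ones that remain superconducting as $h\to\infty$. The value $\sqrt2$ governs the bulk, as the next theorem shows. Put $V=s(N+1)|\Omega|$.

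\begin{thm3}
For all $\ep$, $s$ and $H$, every minimizer satisfies
\[
\frac12\bigl(1-\Lambda(b,\tau)\bigr)_+^2\le\frac{\|u\|_4^4}{V}\le\bigl(1-\Lambda(b,\tau)\bigr)_+^2+C\bigl(\ep^{1/5}+s^{1/4}\bigr),
\]
where $C$ depends only on $\Omega,L,\lambda$. The second inequality holds for every solution.
\end{thm3}
\noindent(See Theorems 3.2 and 5.2.)

Hence the bulk critical field is given by $\Lambda=1$ in every direction. When $b_3=0$, the operator in \eqref{Lam} is the Mathieu operator of \cite{KLB}. The bottom of its spectrum increases to $2\tau^{-2}$ as $|\hat b|\to\infty$ without reaching that value, so the tangential bulk critical field is finite exactly when $\tau<\sqrt2$.

Theorem 1 becomes explicit in several regimes. Let $\mu_\Omega(B)$ be the lowest eigenvalue of the magnetic Neumann Laplacian in $\Omega$ with constant field $B\geq0$. By \cite{HM},
\begin{equation}\label{HMo}
\mu_\Omega(B)=\Theta_0B-C_1K_{\max}\sqrt B+o(\sqrt B)\qquad\text{as }B\to\infty,
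\end{equation}
where $\Theta_0\approx0.59$ is the bottom of the spectrum for a half-plane in a unit field, $C_1>0$ is a universal constant and $K_{\max}$ is the maximal curvature of $\partial\Omega$. By \cite{FH2}, $\mu_\Omega$ is strictly increasing for large $B$.

\begin{cor1}
Let $\theta\in[0,\pi/2]$ be the angle between $e$ and the layers.

\textup{(a)} If $\theta=\pi/2$ and $\ep,s$ are small, then $h^-=h^+$ is the unique root of $\mu_\Omega(h)=\ep^{-2}$. It is therefore independent of $s$ and $\lambda$, and
\[
h^\pm=\frac1{\Theta_0\ep^2}+\frac{C_1K_{\max}}{\Theta_0^{3/2}\ep}+o(\ep^{-1}).
\]

\textup{(b)} If $\theta>0$, $\tau\ge1$ and $(\ep,s,\theta/\tau)\to0$, then
\[
\ep^2h^\pm\sin\theta=\frac{1-\tau^{-2}}{\Theta_0}+o(1).
\]

\textup{(c)} If $\theta=0$, $\tau<1$ is fixed and $\ep\to0$, then $\ep^2h^\pm/\lambda$ converges to the unique root $\beta$ of $\E(\beta e,\tau)=1$.
\end{cor1}
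\noindent(See Section 6 for the proof.)

One step of our approach parallels the main idea of Bauman and Peng \cite{BP}. They compared the magnetic potential between the layers with its traces on the layers, with an error that vanishes with $s$ independently of $\ep$, and this allowed them to apply two-dimensional results layer by layer. They made the comparison for the curl, using single layer potentials. We make it for the potential itself, in $L^4$ on small cubes, where it follows from the trace theorem and holds for every admissible $a$. On each cube the induced potential and all its traces are then close to one constant, which is a pure gauge. The resulting error is too large when $u$ is small. We overcome this by applying the estimate to a large multiple of $a$ and interpolating. No decay estimates are needed, unlike in the proofs in \cite{FH1} and \cite{FH3} of the Ginzburg-Landau analogue of Theorem 1(a). The reduction of the linear problem to an edge model follows the scheme of \cite{Pan} and \cite{BDP}, and for large tangential fields we again pass to two dimensions layer by layer. The localization formula, the trial states with random phases and the second order perturbation argument are classical devices. We do not claim that the linearized formulas are new to the physics literature.

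The paper is arranged as follows. Section 2 collects basic facts about solutions and about the form \eqref{q}. Section 3 contains the upper bounds on the energy, and Section 4 the a priori estimate for the magnetic potential. In Section 5 we use it to complete the proofs of Theorem 1(a) and Theorem 3. In Section 6 we compare $\mu$ with $\E$ and prove Corollary 1. Theorem 2 is proved in Section 7.

\section{Preliminaries}

We write $\kappa=1/\ep$. Until Section 7, the letter $C$ denotes constants that depend only on $\Omega$, $L$ and $\lambda$. Since $V\le2|D|$, we have $\|u\|_2\le C\|u\|_4$.

\begin{lemma}\label{basic}
Every solution satisfies $|u_n|\le1$ for all $n$, and
\begin{equation}\label{I1}
Q_{F+a}(u)=\kappa^2\|u\|_2^2-\kappa^2\|u\|_4^4 .
\end{equation}
\end{lemma}
\begin{proof}
Testing the equations for $u$ with $u$ gives \eqref{I1}. Next test them with $P(u_n)$, where $P(z)=(|z|-1)_+z/|z|$. The map $P$ is Lipschitz and monotone, and it commutes with rotations. Hence both parts of $Q_{F+a}$ contribute nonnegative terms, and $\sum_n\int_\Omega(|u_n|^2-1)(|u_n|-1)_+|u_n|\le0$.
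\end{proof}

For $\rho>0$ we fix smooth real functions $\chi_j$ on $\R^3$, $j\in\Z^3$, such that $\chi_j$ is supported in the cube of side $2\rho$ centered at $\rho j$, $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C\rho^{-2}$. We let $(\chi_ju)_n=\chi_j(\cdot,ns)u_n$. If $\sum\xi_j^2=\sum\eta_j^2=1$ and $z,w\in\mathbb C$, then
\[
\sum_j|\xi_jz-\eta_jw|^2=|z-w|^2+\operatorname{Re}(\bar zw)\sum_j(\xi_j-\eta_j)^2 .
\]
Using this for the Josephson terms and the usual localization formula in the layers, we obtain, for every $A$, $s$ and $\rho$,
\begin{equation}\label{IMS}
\sum_jQ_A(\chi_ju)\le Q_A(u)+C\rho^{-2}\|u\|_2^2 .
\end{equation}
The same inequality holds for $q$, with cubes in the variables $(y,n\tau)$.

The substitution $\hat x=\ep y$ gives
\begin{equation}\label{scale}
\ep^2\mu(H)=\sigma(\ep^{-1}\Omega,\{0,\dots,N\}).
\end{equation}
The form $q$ has three symmetries. It is unchanged by shifts of $I$. It is unchanged by translations of $U$, if one multiplies by the phase of a magnetic translation and by $e^{in\alpha}$ for a suitable constant $\alpha$. Finally, it is unchanged by the flip $v_n(y)\mapsto v_{-n}(-y)$, which takes $(U,I)$ to $(-U,-I)$.

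\begin{lemma}\label{bulk}
We have $\sigma(\R^2,\Z)\ge\Lambda(b,\tau)$.
\end{lemma}
\begin{proof}
Put $\omega=\tau|\hat b|$. After a rotation and a change of gauge, the potential in the layers is $(0,b_3y_1)$ and the Josephson phase is $-\omega y_1$. Take Fourier transforms in $y_2$ and $n$, and translate in $y_1$ if $b_3\ne0$. Each fiber of $q$ is then bounded below by a form
\[
\int_\R|\varphi'|^2+b_3^2t^2|\varphi|^2+\frac2{\tau^2}\bigl(1-\cos(\omega t+\alpha)\bigr)|\varphi|^2\,dt,\qquad\alpha\in\R .
\]
Let $\tilde\varphi$ be the unitary Fourier transform of $\varphi$, and replace $\tilde\varphi$ by $|\tilde\varphi|$. This preserves $\|\varphi\|_2$ and $\|\varphi'\|_2$ and does not increase $\|b_3t\varphi\|_2$. Moreover,
\[
\int\cos(\omega t+\alpha)|\varphi|^2dt\le\int|\tilde\varphi(\xi-\omega)||\tilde\varphi(\xi)|\,d\xi,
\]
and the right side is $\int\cos(\omega t)|\varphi|^2dt$ for the new function. Hence $\alpha=0$ gives the lowest infimum, which is $\Lambda$.
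\end{proof}

Let $U$ be a half-plane or $\ep^{-1}\Omega$ with $\ep\le1$. An integration by parts and the trace inequality in $W^{1,1}$ give
\begin{equation}\label{osc}
\Bigl|\int_Ue^{ik\cdot y}f\,dy\Bigr|\le\frac C{|k|}\|f\|_{W^{1,1}(U)}\qquad(k\in\R^2\setminus\{0\}).
\end{equation}
The constant is uniform because, by scaling, $\|f\|_{L^1(\partial U)}\le C(\ep\|f\|_1+\|\nabla f\|_1)$ for $U=\ep^{-1}\Omega$. Let $m(U)$ be the bottom of the spectrum of the magnetic Neumann Laplacian in $U$ with field $b_3$. By scaling and \eqref{HMo},
\begin{equation}\label{m}
m(\Pi_\nu)=\Theta_0|b_3|,\qquad\bigl|m(\ep^{-1}\Omega)-\Theta_0|b_3|\bigr|\le C\bigl(\ep^2+\ep|b_3|^{1/2}\bigr).
\end{equation}
The next lemma shows that a strong tangential field decouples the layers.

\begin{lemma}\label{dec}
Let $(U,I)$ be $(\Pi_\nu,\N_0)$ or $(\ep^{-1}\Omega,\{0,\dots,N\})$ with $\ep\le1$, and write $\sigma=\sigma(U,I)$. Then $m(U)\le\sigma\le m(U)+\tau^{-2}$. If $\sigma\le2$, $\hat b\ne0$, and $M\ge1$ is an integer with $2M\le\#I$, then
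\[
\sigma\ge m(U)+\frac1{(M\tau)^2}-\frac C{(M\tau)^3|\hat b|}.
\]
\end{lemma}
\begin{proof}
The first two inequalities follow by dropping the Josephson terms and by testing with functions supported on the layer $n=0$. For the third, let $\|v\|=1$ and $q(v)\le3$, and write the Josephson phase as $k\cdot y$, where $|k|=\tau|\hat b|$. By telescoping and the Cauchy-Schwarz inequality,
\[
M^2\sum_{n,n+1\in I}\int_U|v_{n+1}-v_ne^{ik\cdot y}|^2\ge\sum_{n,n+M\in I}\int_U|v_{n+M}-v_ne^{iMk\cdot y}|^2 .
\]
Every layer occurs in the last sum. So that sum is at least
$1-2\sum_n|\int_Ue^{iMk\cdot y}f_n|$, where $f_n=\bar v_{n+M}v_n$. The potential is the same in all layers and cancels from $\nabla f_n$. Hence $\sum_n\|f_n\|_{W^{1,1}}\le1+2q(v)^{1/2}\le C$, and the claim follows from \eqref{osc}.
\end{proof}

\section{Upper bounds}

In this section we construct configurations with negative energy. All of them have $a=0$.

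\begin{proposition}\label{easy}
If $\mu(H)<\kappa^2$, then $\min\G<0$. If $H$ is tangent to the layers and $\gamma=(\lambda s)^{-2}$, then
\begin{equation}\label{strict}
\mu(H)\le\gamma-\frac{\gamma^2}{2(s^2|H|^2+\gamma)} .
\end{equation}
\end{proposition}
\begin{proof}
If $Q_F(u)<\kappa^2\|u\|_2^2$, then $\G(tu,0)<0$ for small $t>0$. If $H_3=0$, then $\hat F=0$ and the Josephson phase is $k\cdot\hat x$ with $k=s(-H_2,H_1)$. Take $u_0=1$, $u_1=te^{ik\cdot\hat x}$ and $u_n=0$ for $n\geq2$. Then
\[
Q_F(u)-\gamma\|u\|_2^2\le s|\Omega|\bigl(t^2(|k|^2+\gamma)-2\gamma t\bigr).
\]
The choice $t=\gamma/(|k|^2+\gamma)\le1$ gives \eqref{strict}.
\end{proof}

\begin{theorem}\label{UB}
We have $\min\G\le-\frac14\kappa^2V(1-\Lambda)_+^2$. Consequently every minimizer satisfies $\|u\|_4^4\ge\frac12V(1-\Lambda)_+^2$.
\end{theorem}
\begin{proof}
Assume $\Lambda<1$, and use the coordinates and gauge from the proof of Lemma \ref{bulk}. Fix a real $\varphi\in C_0^\infty(\R)$ with $\|\varphi\|_2=1$, and let $\Lambda_\varphi$ be its energy for the operator in \eqref{Lam}. For $\delta,r>0$, let $\zeta_p$, $p\in\delta\Z$, be independent and uniformly distributed on the unit circle, and set
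\[
v_n(y)=(r\delta)^{1/2}\sum_p\zeta_p\,\varphi(y_1-p)\,e^{ip(b_3y_2-\omega n)} .
\]
Cross terms have mean zero. Hence $\mathbb E|v_n|^2=r\delta\sum_p\varphi(y_1-p)^2$ and $\mathbb E|v_n|^4\le2(\mathbb E|v_n|^2)^2$. Likewise the mean of the sum of the two integrands in \eqref{q} is
\[
r\delta\sum_p\Bigl[\varphi'(t)^2+\Bigl(b_3^2t^2+\frac2{\tau^2}(1-\cos\omega t)\Bigr)\varphi(t)^2\Bigr]_{t=y_1-p}.
\]
As $\delta\to0$ these Riemann sums converge uniformly to $r$ and $r\Lambda_\varphi$. The sample has $N+1$ layers and only $N$ Josephson terms. Restricting $v$ to it and undoing the scaling, we get
\[
\min\G\le\kappa^2V(r\Lambda_\varphi-r+r^2).
\]
Now take $r=(1-\Lambda)/2$ and let $\Lambda_\varphi\to\Lambda$. For a minimizer, \eqref{I1} gives $\G(u,a)\ge-\frac12\kappa^2\|u\|_4^4$, and the second assertion follows.
\end{proof}

\section{An a priori estimate}

In this section we compare the induced potential and its traces on the layers with local constants. For $S\subset\R^3$ define
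\[
[a]_S^4=\int_S|a|^4dx+s\sum_{n\in\Z}\int_{S\cap\{x_3=ns\}}|a|^4d\hat x .
\]

\begin{lemma}\label{trace}
Let $B$ be a cube of side $\rho\ge s$ with edges parallel to the axes, and let $a_B$ be the mean of $a$ over $B$. Then $[a-a_B]_B\le C\rho^{1/4}\|\nabla a\|_{L^2(B)}$. Moreover, $[a]_D\le C\|\nabla a\|_2$.
\end{lemma}
\begin{proof}
By the trace, Sobolev and Poincar\'e inequalities, the $L^4$ norm of $a-a_B$ on any horizontal section of $B$ is at most $C\|\nabla a\|_{L^2(B)}$. This inequality is scale invariant. We integrate its fourth power in $x_3$, and we also sum it with weight $s$ over the at most $2\rho/s$ layers that meet $B$. This proves the first claim. For the second, take a fixed cube containing $D$ and use $|a_B|\le C\|a\|_6\le C\|\nabla a\|_2$.
\end{proof}

Let $\mathcal D_Au$ be the family of the functions $(\hat\nabla-i\hat A_n)u_n$ and $(\lambda s)^{-1}(u_{n+1}-u_ne^{i\int A^3})$, so that $Q_A(u)=\|\mathcal D_Au\|_2^2$. Suppose that $S$ contains every point $(\hat x,ns)$ with $u_n(\hat x)\ne0$ and, if $n<N$, the vertical segment of length $s$ above it. The bound $|e^{i\alpha}-e^{i\beta}|\le|\alpha-\beta|$ and the inequalities of Jensen and H\"older give
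\begin{equation}\label{lip}
\|\mathcal D_{A+a}u-\mathcal D_Au\|_2\le C[a]_S\|u\|_4 .
\end{equation}
Next we differentiate $Q_{F+ta}(u)$ twice in $t$. The integrands become $2|\hat a_n|^2|u_n|^2$ in the layers and at most $2(\lambda s)^{-2}(\int a^3dx_3)^2|u_n||u_{n+1}|$ between them. By Lemma \ref{trace},
\begin{equation}\label{second}
\frac{d^2}{dt^2}Q_{F+ta}(u)\le C\|\nabla a\|_2^2\|u\|_4^2\qquad\text{for all }t\in\R .
\end{equation}

\begin{lemma}\label{field}
Every solution satisfies $\|\nabla a\|_2\le C\kappa\|u\|_2\|u\|_4$.
\end{lemma}
\begin{proof}
The derivative of $\G(u,ta)$ vanishes at $t=1$. By \eqref{lip} and Lemma \ref{trace},
\[
2\|\nabla a\|_2^2=-\frac d{dt}\Big|_{t=1}Q_{F+ta}(u)\le CQ_{F+a}(u)^{1/2}\|\nabla a\|_2\|u\|_4 .
\]
Now $Q_{F+a}(u)^{1/2}\le\kappa\|u\|_2$ by \eqref{I1}.
\end{proof}

\begin{theorem}\label{apriori}
Let $\rho\ge s$ and let $(u,a)$ be any admissible pair. There are functions $v^j\in[H^1(\Omega;\mathbb C)]^{N+1}$ with $|v^j|=|\chi_ju|$ such that
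\[
\Bigl(\sum_jQ_F(v^j)\Bigr)^{1/2}\le Q_{F+a}(u)^{1/2}+C\rho^{-1}\|u\|_2+C\rho^{1/4}\|\nabla a\|_2\|u\|_4 .
\]
\end{theorem}
\begin{proof}
Let $B_j$ be the cube of side $4\rho$ centered at $\rho j$, let $a_j$ be the mean of $a$ over $B_j$, and set $v^j_n=(\chi_ju)_ne^{-ia_j\cdot(\hat x,ns)}$. By gauge invariance, $Q_F(v^j)=Q_{F+a_j}(\chi_ju)$. Since $s\le\rho$, we may apply \eqref{lip} to $\chi_ju$ with $S=B_j$. The triangle inequality in $\ell^2$ gives
\[
\Bigl(\sum_jQ_F(v^j)\Bigr)^{1/2}\le\Bigl(\sum_jQ_{F+a}(\chi_ju)\Bigr)^{1/2}+C\Bigl(\sum_j[a-a_j]_{B_j}^2\|\chi_ju\|_4^2\Bigr)^{1/2}.
\]
The first term is estimated by \eqref{IMS}. The cubes $B_j$ have bounded overlap, so Lemma \ref{trace} gives $\sum_j[a-a_j]_{B_j}^4\le C\rho\|\nabla a\|_2^4$. Also $\sum_j\|\chi_ju\|_4^4\le\|u\|_4^4$. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\section{Lower bounds}

We now use Theorem \ref{apriori} with $\rho=\max\{s,\ep^{4/5}\}$ to remove the induced field. Note that
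\[
\eta:=\ep/\rho+\rho^{1/4}\le2\ep^{1/5}+s^{1/4}.
\]

\begin{theorem}\label{exact}
If $\ep$ and $s$ are sufficiently small, depending only on $\Omega,L,\lambda$, and if $\mu(H)\ge\kappa^2$, then the normal state is the only solution.
\end{theorem}
\begin{proof}
Let $(u,a)$ be a solution, and put $X=\|u\|_4^2$ and $\alpha=\|\nabla a\|_2$. By Lemma \ref{field}, $\alpha\le C\kappa X$. So it suffices to rule out $X>0$. Define
\[
f(t)=Q_{F+ta}(u)-\kappa^2\|u\|_2^2 .
\]
Then $f(0)\ge0$ by hypothesis, and $f(1)=-\kappa^2X^2$ by \eqref{I1}.

Let $T\ge1$ and apply Theorem \ref{apriori} to the pair $(u,Ta)$. Since $\sum_jQ_F(v^j)\ge\kappa^2\|u\|_2^2$, we obtain
\[
Q_{F+Ta}(u)^{1/2}\ge\kappa\|u\|_2-C\bigl(\rho^{-1}+\rho^{1/4}T\alpha\bigr)X^{1/2}.
\]
The inequality $(x-y)_+^2\ge x^2-2xy$ for $x,y\geq0$ then gives
\[
f(T)\ge-C\kappa X\bigl(\rho^{-1}+\rho^{1/4}T\alpha\bigr).
\]
By \eqref{second}, $f''\le C\alpha^2X$. Comparing $f$ with its linear interpolant on $[0,T]$, we find
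\[
f(1)\ge\Bigl(1-\frac1T\Bigr)f(0)+\frac{f(T)}T-C(T-1)\alpha^2X .
\]
Therefore
\[
\kappa^2X^2\le C\kappa X\Bigl(\frac1{\rho T}+\rho^{1/4}\alpha\Bigr)+C(T-1)\alpha^2X .
\]
Choose $\delta=\ep^{1/10}$ and $T=\max\{1,\delta/X\}$, so that $1/T\le X/\delta$ and $T-1\le\delta/X$. Using $\alpha\le C\kappa X$ and dividing by $\kappa^2X^2$, we arrive at
\[
1\le C\Bigl(\frac\ep{\rho\delta}+\rho^{1/4}+\delta\Bigr)\le C\bigl(\ep^{1/10}+s^{1/4}\bigr).
\]
This is false for small $\ep$ and $s$.
\end{proof}

Together with Proposition \ref{easy}, this proves Theorem 1(a).

\begin{theorem}
Every solution satisfies $\|u\|_4^4\le V(1-\Lambda)_+^2+C\eta$.
\end{theorem}
\begin{proof}
Since $|u_n|\le1$, we may assume $\eta\le1$. Put $\Lambda'=\min\{\Lambda,1\}$ and take $v^j$ from Theorem \ref{apriori}. If $\chi_j$ is supported in the interior of $D$, then $v^j$ extends by zero to $\R^2\times\Z$, and Lemma \ref{bulk} gives $Q_F(v^j)\ge\kappa^2\Lambda'\|v^j\|_2^2$. The remaining $v^j$ are supported within $C\rho$ of $\partial D$. Because $|u_n|\le1$ and $s\le\rho$, they contribute at most $C\rho$ to $\sum_j\|v^j\|_2^2=\|u\|_2^2$.

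By Lemmas \ref{basic} and \ref{field}, $Q_{F+a}(u)^{1/2}+\|\nabla a\|_2\le C\kappa$. Squaring the estimate of Theorem \ref{apriori} therefore gives
\[
\Lambda'\|u\|_2^2\le\ep^2Q_{F+a}(u)+C\eta .
\]
By \eqref{I1} and Young's inequality,
\[
\|u\|_4^4\le(1-\Lambda')\|u\|_2^2+C\eta\le\tfrac12V(1-\Lambda')^2+\tfrac12\|u\|_4^4+C\eta .\qedhere
\]
\end{proof}

This and Theorem \ref{UB} prove Theorem 3.

\section{Comparison results}

In this section we compare the sample with the edge model. By \eqref{scale}, Theorem 1(b) is the following statement.

\begin{theorem}
Let $\sigma=\sigma(\ep^{-1}\Omega,\{0,\dots,N\})$. For small $\ep$ and $s$ and all $b\in\R^3$,
\[
\bigl|\min\{\sigma,2\}-\min\{\E(b,\tau),2\}\bigr|\le C\ep^{1/6}.
\]
\end{theorem}
\begin{proof}
\emph{Case 1: $|b|\le\ep^{-1/6}$.} Let $R=\ep^{-1/3}$, and call $v$ \emph{localized} if it is supported in a cube of side $2R$ in the variables $(y,n\tau)$. By \eqref{IMS}, restricting the infimum that defines $\sigma(U,I)$ to localized functions raises it by at most $CR^{-2}$. It therefore suffices to transplant a localized function $v$ from either model to a function $w$ on the other, with $\|w\|=\|v\|$ and
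\begin{equation}\label{transplant}
q(w)^{1/2}\le(1+C\ep^{2/3})q(v)^{1/2}+C\ep^{1/6}\|v\| .
\end{equation}
We treat the horizontal and the vertical variables separately.

If the support of $v$ does not meet the lateral boundary, a translation moves it into the other planar domain without changing $q$. Otherwise we translate a point of that boundary near the support to the origin. We match it with a boundary point of the other domain that has the same outer normal $\nu$. This is possible in both directions, since every unit vector is an outer normal of $\Omega$.

Let $t$ be the coordinate along $\nu^\perp$. Within distance $CR$ of the origin, the translate of $\ep^{-1}\Omega$ is $\{y\cdot\nu<g(t)\}$, where $|g|\le C\ep R^2$ and $|g'|\le C\ep R$. The map $\Psi(y)=y-g(t)\nu$ flattens the boundary and preserves area. Hence the potential $\frac12b_3y^\perp$ and its pullback by $\Psi$ have the same curl, and they differ near the origin by a gradient $\nabla\phi$. We identify a function $v^{\rm c}$ on the curved domain with a function $v^{\rm f}$ on $\Pi_\nu$ by $v^{\rm f}_n\circ\Psi=e^{i\phi}v^{\rm c}_n$. This preserves the norm. The covariant gradients are related by the matrix $D\Psi^T=\mathrm{Id}+O(\ep R)$. The Josephson phase changes by at most $\tau|b||g|\le C\tau\ep^{1/6}$. So \eqref{transplant} holds in both directions.

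Since $N\tau=\lambda L/\ep$, a localized function occupies at most $1+C\ep^{2/3}N$ consecutive layers. This is at most $N-1$ for small $\ep$ and $s$. A localized function on $\{0,\dots,N\}$ therefore vanishes on layer $N$ or on layer $0$. After the horizontal step it extends by zero to $\Pi_\nu\times\N_0$ in the first case, and after a flip and a shift to $\Pi_{-\nu}\times\N_0$ in the second. Conversely, a localized function on $\N_0$ either occupies layer $0$ or can be shifted to start at layer $1$. It then vanishes for $n\ge N$ and restricts to $\{0,\dots,N\}$. None of these operations changes $q$. This completes Case 1.

\emph{Case 2: $|b|>\ep^{-1/6}$.} If $|b_3|\ge10$, then $\sigma\geq2$ and $\E\geq2$ by Lemma \ref{dec} and \eqref{m}. Otherwise $|\hat b|\ge\frac12\ep^{-1/6}$. If $\tau\ge\frac14$, Lemma \ref{dec} with $M=1$ and \eqref{m} show that $\min\{\sigma,2\}$ and $\min\{\E,2\}$ both equal
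\[
\min\{\Theta_0|b_3|+\tau^{-2},2\}+O(\ep^{1/6}).
\]
If $\tau<\frac14$, choose $M$ with $\frac14\le M\tau\le\frac12$. Then $2M\tau\le1\le N\tau$, so Lemma \ref{dec} applies. If the infimum in either model were at most $2$, the lemma would give $2\ge4-C\ep^{1/6}$. Hence $\sigma\geq2$ and $\E\geq2$.
\end{proof}

\begin{lemma}\label{shape}
Let $b\ne0$, and suppose that $b_3\ne0$ or $\tau<1$. There is $r_0\in(0,\infty)$ such that $\E(r^{1/2}\hat b,rb_3,\tau)-1$ has the sign of $r-r_0$ for all $r>0$. The function $r\mapsto\E(r^{1/2}\hat b,rb_3,\tau)$ is concave and nondecreasing.
\end{lemma}
\begin{proof}
Half-planes are invariant under dilations. After the substitution $y\mapsto r^{-1/2}y$, the form for $(r^{1/2}\hat b,rb_3)$ becomes the form for $b$ with its first sum multiplied by $r$. Thus our function is an infimum of nondecreasing affine functions of $r$. It tends to $0$ as $r\to0$, because $\E$ is upper semicontinuous in $b$ and $\E(0,\tau)=0$. It exceeds $1$ for large $r$, by Lemma \ref{dec} and \eqref{m}. A concave nondecreasing function is strictly increasing until it reaches its supremum, and the claim follows.
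\end{proof}

\begin{proof}[Proof of Corollary 1]
(a) For $H=he_3$, dropping the Josephson terms gives $\mu(H)\ge\mu_\Omega(h)$, and taking all $u_n$ equal gives the reverse inequality. Now use Theorem 1(a), the eventual monotonicity of $\mu_\Omega$, and \eqref{HMo}.

(b) Here $|b_3|=\ep^2h\sin\theta$ and $|\hat b|=|b_3|\lambda^{-1}\cot\theta$. Fix $\delta>0$ and put $\beta_0=(1-\tau^{-2})/\Theta_0\geq0$. If $|b_3|\le\beta_0-\delta$, then $\E\le1-\Theta_0\delta$ by Lemma \ref{dec}. If $|b_3|\ge\beta_0+\delta$, the same lemma gives
\[
\E\ge\min\bigl\{2,\ 1+\Theta_0\delta-\min\{\tau^{-2},\,C\delta^{-1}\tau^{-3}\tan\theta\}\bigr\}.
\]
The inner minimum tends to zero with $\theta/\tau$. We conclude by Theorem 1.

(c) Here $b=(\ep^2h/\lambda)e$ and $s=\tau\ep/\lambda\to0$. The claim follows from Theorem 1 and Lemma \ref{shape} with $b_3=0$.
\end{proof}

\section{Tangential fields}

In this section we prove Theorem 2. We let $H=he$ with $e$ tangent to the layers, and constants may now depend on all parameters except $h$. As in Section 3, put $\gamma=(\lambda s)^{-2}=\kappa^2\tau^{-2}$ and $k=s(-H_2,H_1)$, so that $|k|=sh$. Let $c_0=c_N=1$ and $c_n=2$ for $0<n<N$. Expanding the Josephson terms gives
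\begin{equation}\label{expand}
Q_{F+a}(u)=s\sum_{n=0}^N\int_\Omega\Bigl(|(\hat\nabla-i\hat a_n)u_n|^2+\gamma c_n|u_n|^2\Bigr)-2\gamma s\sum_{n=0}^{N-1}\operatorname{Re}\int_\Omega e^{ik\cdot\hat x}f_n,
\end{equation}
where $f_n=\bar u_{n+1}u_ne^{i\phi_n}$ and $\phi_n=\int_{ns}^{(n+1)s}a^3dx_3$.

\begin{lemma}\label{tang}
Every solution satisfies $Q_{F+a}(u)\ge\gamma s\sum_nc_n\int_\Omega|u_n|^2-Ch^{-1}\|u\|_2^2$.
\end{lemma}
\begin{proof}
We have
\begin{align*}
|\hat\nabla f_n|\le{}&|u_n||(\hat\nabla-i\hat a_{n+1})u_{n+1}|+|u_{n+1}||(\hat\nabla-i\hat a_n)u_n|\\
&+|u_n||u_{n+1}||\hat\nabla\phi_n-\hat a_{n+1}+\hat a_n| .
\end{align*}
The last factor involves the difference of the traces on adjacent layers. It equals $|\int_{ns}^{(n+1)s}(\hat\nabla a^3-\partial_3\hat a)\,dx_3|$, so its norm in $L^2(\Omega)$ is at most $C\|\nabla a\|_2$. By Lemmas \ref{basic} and \ref{field}, $|u_n|\le1$ and $Q_{F+a}(u)^{1/2}+\|\nabla a\|_2\le C\|u\|_2$. Hence $\|f_n\|_{W^{1,1}(\Omega)}\le C\|u\|_2^2$. Now apply \eqref{osc}, with $U=\Omega$, in \eqref{expand}.
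\end{proof}

\begin{proof}[Proof of Theorem 2\textup{(a)} and \textup{(b)}]
If a solution has $u\not\equiv0$, then \eqref{I1} and Lemma \ref{tang} give $\kappa^2\ge\gamma-C/h$. If $\tau<1$, then $\gamma>\kappa^2$, and this bounds $h$. If $\tau\ge1$, then $\mu(H)<\gamma\le\kappa^2$ for every $h$ by \eqref{strict}, so the normal state is never a minimizer. This proves (a).

For (b), note that $\rho_n=(1-\gamma c_n/\kappa^2)_+$. For $z\ge0$,
\[
(\gamma c_n-\kappa^2)z+\tfrac12\kappa^2z^2\ge\tfrac12\kappa^2\bigl((z-\rho_n)^2-\rho_n^2\bigr),
\]
with equality at $z=\rho_n$. By Lemma \ref{tang}, a minimizer therefore satisfies
\[
\G(u,a)\ge\tfrac12\kappa^2s\sum_n\int_\Omega\bigl((|u_n|^2-\rho_n)^2-\rho_n^2\bigr)-\frac Ch .
\]
By \eqref{expand} and \eqref{osc}, the configuration $u_n=\rho_n^{1/2}$, $a=0$ has energy at most $-\frac12\kappa^2s|\Omega|\sum_n\rho_n^2+C/h$. Comparing the two bounds proves (b).
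\end{proof}

\begin{lemma}\label{asym}
Let $N\ge3$, and suppose that $\partial\Omega$ is tangent to $e$ only on a set of length zero. Then $\mu(he)=\gamma-\gamma^2(sh)^{-2}(1+o(1))$ as $h\to\infty$.
\end{lemma}
\begin{proof}
Write $u=p+v$, where $p_0$ and $p_N$ are the means of $u_0$ and $u_N$, and $p_n=0$ for $0<n<N$. Then $\|u\|_2^2=\|p\|_2^2+\|v\|_2^2$. Let $W$ be the Hermitian form given by the last term of \eqref{expand}, with its sign and with $a=0$. Since $W(p,p)=0$,
\[
Q_F(u)-\gamma\|u\|_2^2=Y(v)+W(v,v)+2\operatorname{Re}W(p,v),
\]
where $Y(v)=s\sum_n\int_\Omega|\hat\nabla v_n|^2+\gamma(c_n-1)|v_n|^2$. By the Poincar\'e inequality on the two outer layers, $Y(v)$ controls the square of the $H^1$ norm of $v$. Hence \eqref{osc} gives $|W(v,v)|\le C|k|^{-1}Y(v)$.

The term $W(p,v)$ involves only $v_1$ and $v_{N-1}$, which are distinct inner layers. Let $\psi=e^{ik\cdot\hat x}$ and let $G$ be the inverse of $-\Delta+\gamma$ in $\Omega$ with Neumann conditions. Then
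\[
\min_v\bigl(Y(v)+2\operatorname{Re}W(p,v)\bigr)=-d_k\|p\|_2^2,\qquad d_k=\frac{\gamma^2}{|\Omega|}\int_\Omega\bar\psi\,G\psi,
\]
and the minimizing $v$ has $Y(v)=d_k\|p\|_2^2$. It follows that for large $|k|$,
\begin{equation}\label{schur}
-\frac{d_k}{1-C/|k|}\le\mu(he)-\gamma\le-\frac{(1-C/|k|)\,d_k}{1+Cd_k}.
\end{equation}

To compute $d_k$, let $z$ solve $(-\Delta+\gamma)z=0$ in $\Omega$ with $\partial_\nu z=\partial_\nu\psi$ on $\partial\Omega$, and put $Z=\int_\Omega|\nabla z|^2+\gamma|z|^2$. Then $G\psi=(\psi-z)/(|k|^2+\gamma)$. By Green's formula,
\[
(|k|^2+\gamma)\int_\Omega\bar\psi z=\int_{\partial\Omega}\bar\psi\,\partial_\nu z-\int_{\partial\Omega}z\,\overline{\partial_\nu\psi}=i\int_{\partial\Omega}k\cdot\nu-Z=-Z .
\]
Therefore
\[
d_k=\frac{\gamma^2}{|k|^2+\gamma}\Bigl(1+\frac Z{|\Omega|(|k|^2+\gamma)}\Bigr),\qquad Z\le C\|(k\cdot\nu)\psi\|_{H^{-1/2}(\partial\Omega)}^2 .
\]
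The unit vector $k/|k|$ is fixed and perpendicular to $e$. By hypothesis, the tangential derivative of $\hat x\cdot k/|k|$ is nonzero almost everywhere on $\partial\Omega$, so this function maps arclength to an absolutely continuous measure. By the Riemann-Lebesgue lemma, $|k|^{-1}(k\cdot\nu)\psi$ tends to zero weakly in $L^2(\partial\Omega)$, and hence strongly in $H^{-1/2}(\partial\Omega)$. Thus $Z=o(|k|^2)$, and the lemma follows from \eqref{schur}.
\end{proof}

\begin{proof}[Proof of Theorem 2\textup{(c)}]
Take $s$ so small that $N\ge3$ and $\max\{s,\lambda s\}<c$, with $c$ as in Theorem 1. For $\ep$ close to $\lambda s$, Theorem 1(a) gives
\[
h^-=\inf\{h:\mu(he)\ge\gamma\tau^2\},\qquad h^+=\sup\{h:\mu(he)<\gamma\tau^2\}.
\]
The function $\mu(he)$ does not depend on $\ep$. By \eqref{strict}, $h^-\to\infty$ as $\tau\uparrow1$. Lemma \ref{asym} now shows that $(sh^\pm)^2(1-\tau^2)\to\gamma$, which is the stated formula.
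\end{proof}

\end{document}
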